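\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\A{{\mathfrak A}}
\def\QQ{{\mathcal Q}}
\def\R{{\mathbf R}}
\def\N{{\mathbf N}}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\ep{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\title[An exact criterion for cyclic Rohlin towers]{Trace scaling automorphisms and an exact criterion for cyclic Rohlin towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

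\begin{document}

\begin{abstract}
An automorphism of a simple AF algebra is shown to have the Rohlin property, with every tower permuted cyclically, if and only if it is strongly outer and its action on $K_0$ satisfies a divisibility condition. Nothing is assumed about the traces. If some power scales each extremal trace, the condition says that the kernel of every integer polynomial in $\alpha_*$ has a tracial image with linear closure. In this form the result holds for all classifiable algebras of tracial rank zero. It follows that the density condition of Bratteli and Kishimoto is the weakest condition on a finite set of scales which forces the Rohlin property. In particular, there are trace scaling automorphisms without cyclic towers.
\end{abstract}

\maketitle

\section{Introduction}

Evans and Kishimoto \cite{EK} introduced a Rohlin property for automorphisms of non-unital AF algebras and used it to classify trace scaling automorphisms. To state it, fix a free ultrafilter $\omega$ on $\N$. For a separable C*-algebra $\A$, let $F$ be the unital C*-algebra of bounded sequences $(x_l)$ with $\lim_\omega\|[x_l,a]\|=0$ for all $a\in\A$, modulo those with $\lim_\omega\|x_la\|=0$ for all $a$. An automorphism $\alpha$ of $\A$ has the \emph{Rohlin property} if for each $k$ there are integers $k_1,\dots,k_m\ge k$ and projections $e_{i,j}\in F$ with
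\begin{equation}\label{roh}
\sum_{i,j}e_{i,j}=1,\qquad \alpha(e_{i,j})=e_{i,j+1}\qquad(1\le i\le m,\ j\in\Z/k_i\Z).
\end{equation}
Cutting by projections of $\A$ gives the formulation in \cite{EK} and \cite[Section 2]{BK}. Each tower is required to be cyclic. If the second relation is imposed only for $0\le j<k_i-1$, we speak of a \emph{castle}, and of the \emph{weak form} of the Rohlin property.

By a trace on $\A$ we mean a nonzero densely defined lower semicontinuous trace. Suppose that some positive power of $\alpha$ maps each extremal trace to a multiple of itself. The factors occurring for the least such power form the \emph{set of scales} $\Lambda$. Bratteli and Kishimoto \cite[Theorem 1.2 and Section 2]{BK} proved \eqref{roh} when $\A$ is a simple stable AF algebra, its cone of traces is finite dimensional, and the ring
$$R=\Z[x,x^{-1}]$$
is dense in the real algebra $C(\Lambda)$. They observed that density fails for $\Lambda=\{2\pm\sqrt3\}$. We remove the restriction on the traces and replace density by a necessary and sufficient condition.

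Let $\mathcal C$ be the class of simple separable nuclear C*-algebras $\A$ which satisfy the UCT and contain a projection $E$ such that $\A_E=E\A E$ is infinite dimensional and has tracial rank zero. It includes all non-elementary simple AF algebras and simple A$\mathbf T$ algebras of real rank zero, unital or not. Let $T$ be the simplex of traces with $\tau(E)=1$. Let $V$ be the Banach space of real continuous affine functions on $T$, extended homogeneously to all traces. Put $G=K_0(\A)$ and let $\rho:G\to V$ be the natural map. This is a map of $R$-modules, where $x$ acts on $G$ by $\alpha_*$ and on $V$ by $(\alpha v)(\tau)=v(\tau\alpha)$. For $f\in R$ put
$$L_f=\overline{\rho(\ker f(\alpha_*))}\subset V .$$

\begin{definition}
We call $\alpha_*$ \emph{tracially divisible} if the closed subgroup $L_f$ is a real linear subspace for every $f\in R$. We call $\alpha$ \emph{strongly outer} if there are no $n\ne0$ and extremal trace $\tau$ such that $\tau\alpha^n=\tau$ and $\alpha^n$ is inner in $\pi_\tau(\A)''$. The \emph{balanced Rohlin property} is \eqref{roh} with the extra requirement that the projections of each tower be mutually equivalent in $F$.
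\end{definition}

An automorphism which scales the traces in the sense of \cite{BK} is strongly outer, since no nonzero power fixes an extremal trace. Let $S_k\in M_k$ be the cyclic permutation matrix. Our main result is the following.

\begin{theorem}\label{main}
For an automorphism $\alpha$ of $\A\in\mathcal C$ the following are equivalent:
\begin{enumerate}
\item $\alpha$ is strongly outer and $\alpha_*$ is tracially divisible.
\item For each $k$ there is a unital equivariant embedding of $(M_k\oplus M_{k+1},\Ad(S_k\oplus S_{k+1}))$ into $(F,\alpha)$.
\item $\alpha$ has the balanced Rohlin property.
\item $\alpha$ is strongly outer and $M_2\oplus M_3$ embeds unitally into $F^\alpha$.
\end{enumerate}
If some positive power of $\alpha$ maps each extremal trace to a multiple of itself, in particular if the cone of traces is finite dimensional, they are also equivalent to:
\begin{enumerate}
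\item[(5)] $\alpha$ has the Rohlin property.
\end{enumerate}
\end{theorem}

In general (5) is weaker than (1), by Example \ref{odo}. For AF algebras we can characterize it in all cases.

\begin{theorem}\label{af}
An automorphism $\alpha$ of a non-elementary simple AF algebra has the Rohlin property if and only if it is strongly outer and for each $k$ there are $k_1,\dots,k_m\ge k$ with the following property. For every finite $S\subset G_+$ there are additive maps $\varphi_i:RS\to G$, defined on the submodule generated by $S$, such that
\begin{equation}\label{kroh}
\varphi_i(S)\subset G_+,\qquad \varphi_i\alpha_*^{k_i}=\alpha_*^{k_i}\varphi_i,\qquad
\sum_{i=1}^m\sum_{j=0}^{k_i-1}\alpha_*^j\varphi_i\alpha_*^{-j}=\id .
\end{equation}
\end{theorem}

Both theorems are proved in Section 3, after the analytic preparation in Section 2. The next two corollaries are proved in Section 4. By a \emph{unit orbit} we mean the set of all Galois conjugates of an algebraic unit.

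\begin{corollary}\label{suff}
A strongly outer automorphism $\alpha$ of $\A\in\mathcal C$ has the balanced Rohlin property in each of the following cases:
\begin{enumerate}
\item The set of eigenvalues of $\alpha$ on $V\otimes\C$ contains no unit orbit.
\item $\alpha_*^n(g)<g$ for some $g>0$ and $n\ne0$. Here strong outerness is automatic.
\item $L_f=V$ for some nonzero $f\in\Z[x]$ without multiple roots.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{sharp}
For a nonempty compact set $\Lambda\subset(0,1)\cup(1,\infty)$ the following are equivalent:
\begin{enumerate}
\item Every automorphism of a simple stable AF algebra with set of scales $\Lambda$ has the Rohlin property.
\item $\Lambda$ contains no unit orbit.
\end{enumerate}
If $\Lambda$ is finite, they hold exactly when $R$ is dense in $C(\Lambda)$, and when they fail there is a counterexample with a finite dimensional cone of traces.
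\end{corollary}

Thus we recover the theorem of \cite{BK}, and its hypothesis is optimal among hypotheses on $\Lambda$ alone. When that hypothesis fails the answer depends on the module $G$. Example \ref{two} shows that both answers occur for $\Lambda=\{2\pm\sqrt3\}$.

\begin{remark}
Apart from \cite{BK}, the closest result we know is due to Matui \cite[Section 4]{Mat}, who extended work of Kishimoto \cite{K95,K98}. He obtained cyclic towers from uniform outerness of all nonzero powers when $\A\in\mathcal C$ is unital, has finitely many extremal tracial states, and a power of $\alpha$ is approximately inner. Cyclic towers with a tracially small remainder were studied by Lin and Osaka \cite{LO} and Lin \cite{Lin06}, assuming that a power of $\alpha$ is approximately inner or is trivial on a tracially dense subgroup of $K_0$. These assumptions all fall under Corollary \ref{suff}(3), with $f=x^r-1$.

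From \cite{BK} we take the idea of dividing $K_0$ by maps which commute with $\alpha_*$. To handle arbitrary traces we use normalized sums of commuting copies of central sequences. This is a variant of the Gaussian method used for equivariant $\mathcal Z$-stability of unital algebras by OpenAI \cite{OAI} and Gardella \cite{Gar}; we do not use their results. The passage from towers to stability follows Herman and Ocneanu \cite{HO}, and the treatment of the tracially null remainder adapts arguments of Kishimoto \cite{K95} and Sato \cite{Sat}.
\end{remark}

\section{Stability of strongly outer automorphisms}

Let $\A\in\mathcal C$. We use the following facts from \cite{Lin}. The algebra $\A$ has real rank zero and stable rank one, and its unital corners have tracial rank zero. The group $\rho(G)$ is dense in $V$, and $g\in G$ is positive if $\rho(g)$ is strictly positive.

Let $\A_0$ be the algebraic ideal generated by $E$. It contains all projections and is $\alpha$-invariant. For $a\in\A_0$ put $\|a\|_\tau=\tau(a^*a)^{1/2}$ and $\|a\|_2=\sup_{\tau\in T}\|a\|_\tau$. The maps $\alpha^{\pm1}$ are bounded for $\|\cdot\|_2$. The relative commutant $C$ of a unital finite dimensional subalgebra of a corner of $\A$ is isomorphic to $\bigoplus_q q\A q$, with one minimal projection $q$ from each summand. Hence finitely many contractions in $C$ can be approximated in $\|\cdot\|_2$ by contractions in a unital finite dimensional subalgebra of $C$.

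Define $\QQ$ in the same way as $F$, but using $\|[x_l,a]\|_2$ and $\|x_la\|_2$ for $a\in\A_0$. Compression by $E$ identifies $F$ with the central sequence algebra of $\A_E$ \cite{Kir}. As $E$ generates $\A_0$, it also embeds $\QQ$ into the uniform tracial central sequence algebra of $\A_E$. By \cite[Section 4]{KR} the latter is a quotient of $F$. So $F\to\QQ$ is onto; let $J$ be its kernel. The algebra $\A_E$ is $\mathcal Z$-stable and has property (SI) \cite{MS,KR}, which we use in this form:
\begin{itemize}
\item[(SI)] Let $h\in J$ and $y\in F$ be positive contractions, and let the image of $y$ in $\QQ$ be a projection with the same positive value at all tracial states. Then there is $w\in F$ with $w^*w=h$ and $yw=w$.
\end{itemize}

Let $T(\QQ)$ be the set of all tracial states of $\QQ$. A \emph{limit trace} is one of the form $\sigma(x)=\lim_\omega\tau_l(x_lq)$, where $0\neq q\le E$ is a projection and the $\tau_l$ are extremal traces with $\tau_l(q)=1$. It depends on $q$ only through its unitary equivalence class, so countably many $q$ suffice.

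We repeatedly use the $\ep$-test \cite[Lemma 3.1]{KR}: if countably many relations on contractions in $F$ or $\QQ$, possibly involving $\alpha$, have approximate solutions, then they have an exact solution. By (3) below, conditions of the form ``$\tau(y)\ge c$ for all $\tau\in T(\QQ)$'' may be included.

\begin{lemma}\label{struct}
\begin{enumerate}
\item $\QQ$ has real rank zero and stable rank one and contains each $M_N$ unitally. Every unitary in $\QQ$ is $e^{ih}$ with $h=h^*$ and $\|h\|\le\pi$.
\item If projections $p,p'\in M_N(\QQ)$ satisfy $\sigma(p)<\sigma(p')$ for all limit traces, then $p\precsim p'$.
\item $T(\QQ)$ is the closed convex hull of the limit traces.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose unital finite dimensional subalgebras $A_n\subset\A_E$ such that each contraction in $\A_E$ is a $\|\cdot\|_2$-limit of contractions $a_n\in A_n$. Put $C_n=\A_E\cap A_n'$. A bounded sequence $x_l\in C_{n(l)}$ with $\lim_\omega n(l)=\infty$ defines an element of $\QQ$. Averaging over the unitaries of $A_n$ shows that each element of $\QQ$ is represented in $C_n$ for every fixed $n$, and hence in $C_{n(l)}$ for slowly growing $n(l)$. We may then take $x_l$ in a finite dimensional subalgebra of $C_{n(l)}$. Thus each element of $\QQ$ lies in a unital image of a product of finite dimensional algebras. Also $C_n$ contains copies of $M_N$ whose units are arbitrarily $\|\cdot\|_2$-close to $E$. This gives (1).

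For (2), fix $n$ and represent $p,p'$ by projections $p_l,p_l'\in M_N(C_n)$. For $\omega$-almost all $l$ we have $\tau(p_lq)<\tau(p'_lq)$ for all extremal $\tau$ and all the finitely many $q$ belonging to $A_n$, since otherwise a limit trace would violate the hypothesis. Hence $p_l\precsim p'_l$ in $M_N(C_n)$. Let $n\to\infty$ and diagonalize.

If (3) failed, the Hahn--Banach theorem and real rank zero would give an integer combination of projections which is strictly positive at all limit traces and negative at some $\tau\in T(\QQ)$. This contradicts (2).
\end{proof}

\begin{lemma}\label{copies}
Each separable subset of $F$ lies in a separable unital $\alpha$-invariant subalgebra $B$ with the following property. There are unital equivariant homomorphisms $\theta_1,\theta_2,\ldots:B\to F$ mapping $B\cap J$ into $J$, whose ranges commute with each other and with any prescribed separable subset of $F$. For $\tau\in T(\QQ)$, the form $\tau(\theta_1(b_1)\cdots\theta_L(b_L))$ is a pointwise limit of convex combinations of product forms $\sigma_1(b_1)\cdots\sigma_L(b_L)$ with $\sigma_l\in T(\QQ)$.
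\end{lemma}

\begin{proof}
For a self-adjoint element $b$ of a unital C*-algebra, $\sup_\tau|\tau(b)|$ is the distance from $b$ to the real span of the self-commutators \cite{CP}. By countably many enlargements we arrange that this distance is the same in the image $\bar B\subset\QQ$ of $B$ as in $\QQ$. By Hahn--Banach, every tracial state of $\bar B$ then extends to one of $\QQ$. The $\theta_l$ are constructed successively by the usual reindexing of representing sequences, preserving both norms, the algebraic relations and the action of $\alpha$ on a countable dense set. Finally, an extremal trace on the algebra generated by commuting copies of $\bar B$ is factorial, and hence is the product of its restrictions.
\end{proof}

We also write $\theta_l$ for the induced maps $\bar B\to\QQ$. In the rest of this section $\alpha$ is strongly outer.

\begin{lemma}\label{move}
Let $\beta=\alpha^j$ with $j\ne0$. There are $u_0,\dots,u_r\in\QQ$ and $c>0$ such that $\sum_i\|\beta(u_i)-u_i\|_\tau^2\ge c$ for all $\tau\in T(\QQ)$.
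\end{lemma}

\begin{proof}
Let $(E_n)$ be an increasing approximate unit of projections with $E_1=E$. Fix $\ep>0$, a finite set $\mathcal F\subset\bigcup_nE_n\A E_n$, and finitely many nonzero projections $q\le E$. Take $P=E_n$ so large that $\mathcal F\subset P\A P$ and that $\xi_q=\beta(P)q$ satisfies $\|\xi_q-q\|\le\frac12$. Then $\|\xi_q\|_\tau\ge\frac12\|q\|_\tau$ for $\tau\in T$. Choose a unital finite dimensional subalgebra $A\subset P\A P$ containing $\mathcal F$ up to $\ep$ in $\|\cdot\|_2$, and put $C=P\A P\cap A'$. We regard $\beta(P)L^2(\A,\tau)P$ as a $C$-bimodule, with the left action twisted by $\beta$, and write $[y,\xi]=\beta(y)\xi-\xi y$.

Suppose first that $\tau$ is extremal. The projection $v$ of $\xi_q$ onto the $C$-central vectors lies in the closed convex hull of the vectors $\beta(u)\xi_qu^*$, with $u\in C$ unitary. So $v$ belongs to the factor $M=\pi_\tau(\A)''$. If $v\ne0$, then $v_0=\beta(e_{1a})ve_{b1}\ne0$ for some matrix units of one summand of $A$. With $e=e_{11}$ we have $e\A e=Ce$, and so $\beta(y)v_0=v_0y$ for $y\in e\A e$. By factoriality $v_0$ is a multiple of a partial isometry from $e$ to $\beta(e)$. Thus $\tau\beta=\tau$ on $e\A e$, and hence on $\A$. The extension of $\beta$ to $M$ is implemented on $eMe$ by a partial isometry, so it is inner. This contradiction shows that $v=0$.

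Let $(w_n)_{n\ge1}$ be dense in the unitary group of $C$ and put
$$\Theta\xi=\tfrac12\xi+\sum_n2^{-n-2}\bigl(\beta(w_n)\xi w_n^*+\beta(w_n)^*\xi w_n\bigr).$$
On each of our bimodules this is a positive contraction whose fixed vectors are the central ones. The functions $\tau\mapsto\|\Theta^m\xi_q\|_\tau^2$ are continuous and affine on $T$, decrease with $m$, and tend to $0$ at extreme points. By Bauer's maximum principle and Dini's theorem they tend to $0$ uniformly. Thus some finite convex combination of vectors $\beta(u)\xi_qu^*$ is uniformly small. Approximate the unitaries involved, in $\|\cdot\|_2$, by unitaries of a unital finite dimensional subalgebra $B\subset C$. If $\Pi$ is the projection onto the $B$-central vectors, we obtain
\begin{equation}\label{pi}
\|\Pi\xi_q\|_\tau\le\tfrac12\|\xi_q\|_\tau\qquad\text{for all $\tau\in T$ and all the chosen $q$.}
\end{equation}

We next replace $B$ by a bounded number of unitaries. By property (T) there are a finite set $\Sigma\subset SL_3(\Z)$ and $\kappa>0$ such that any vector $\xi$ in a unitary representation is within $\kappa^{-1}\max_{s\in\Sigma}\|s\xi-\xi\|$ of an invariant vector. Let $\Gamma$ be a finite group of unitaries spanning $B$. The Steinberg representations of $SL_3(\Z/p\Z)$ for two large primes are irreducible, of coprime dimensions $d,d'\ge|\Gamma|$. Their sum $\pi$ generates $D=M_d\oplus M_{d'}$. By density of $\rho(G)$, any $g>0$ in $G$ is $da+d'b$ with $a,b>0$. So we may embed $D$ unitally in $C\cap B'$.

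Let $e_a$ run through the diagonal matrix units of $D$ and put $U=\sum_ah(a)e_a$. Here $h(a)\in\Gamma$, and in each summand every value is taken by at least the fraction $1/(2|\Gamma|)$ of the indices. If $\eta$ is $D$-central, so is $[h,\eta]$ for $h\in\Gamma$, and $\|\beta(e_a)[h,\eta]\|_\tau$ depends on $a$ only through its summand. Therefore
$$\|[U,\eta]\|_\tau^2=\sum_a\|\beta(e_a)[h(a),\eta]\|_\tau^2\ge\frac1{2|\Gamma|}\sum_{h\in\Gamma}\|[h,\eta]\|_\tau^2=\|\eta-\Pi\eta\|_\tau^2 .$$
List $U$ and the $\pi(s)$, $s\in\Sigma$, as $u_0,\dots,u_r$, and let $\delta=\max_i\|[u_i,\xi_q]\|_\tau$. Taking a $D$-central $\eta$ within $\delta/\kappa$ of $\xi_q$ and using \eqref{pi}, we get
$$\tfrac14\|q\|_\tau\le\|\xi_q-\Pi\xi_q\|_\tau\le(1+3/\kappa)\delta .$$
Hence $\sum_i\|\beta(u_i)q-qu_i\|_\tau^2\ge c\,\tau(q)$ for all $\tau$, where $r$ and $c>0$ are absolute constants. The $u_i$ commute with $\mathcal F$ up to $2\ep$ in $\|\cdot\|_2$. Letting the finite sets increase and $\ep\to0$, we obtain elements of $\QQ$ satisfying the required inequality at all limit traces. Lemma \ref{struct}(3) finishes the proof.
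\end{proof}

\begin{lemma}\label{castle}
For every $N$ there is a castle in $\QQ$ with all heights greater than $N$.
\end{lemma}

\begin{proof}
Call a symmetry $b\in\QQ$ \emph{centred} if $\tau(b)=0$ for all $\tau\in T(\QQ)$. Any symmetry $s$ commutes with a unital copy of $M_2$. If $b$ is a traceless symmetry in that copy, then $b$ and $sb$ are centred. So the centred symmetries generate $\QQ$. By Lemma \ref{move} and compactness of $T(\QQ)$ there are centred symmetries $b_1,\dots,b_r$ and $c>0$ with
\begin{equation}\label{sep}
\sum_i\bigl(1-\tau(b_i\alpha^j(b_i))\bigr)\ge c\qquad(\tau\in T(\QQ),\ 1\le j\le N).
\end{equation}

We first make their translates commute. Apply Lemma \ref{copies} to lifts of the $b_i$. For odd $L$ and a centred symmetry $b\in\bar B$ put
$$X(b)=L^{-1/2}\sum_{l=1}^L\theta_l(b),\qquad \mu(b)=\sgn X(b).$$
Then $\mu$ commutes with $\alpha$. Under each $\tau\in T(\QQ)$ the $\theta_l(b)$ are independent uniformly distributed signs. Since $[X(b),X(b')]=L^{-1}\sum_l\theta_l([b,b'])$ and traces vanish on commutators, $\|[X(b),X(b')]\|_\tau\le2L^{-1/2}$. Let $g(t)=\max(-1,\min(1,L^{1/8}t))$. Applying $g$ to one entry of a commutator increases its $2$-norm by at most the Lipschitz constant $L^{1/8}$. By the central limit theorem, $\|\mu(b)-g(X(b))\|_\tau\to0$ uniformly in $\tau$. Thus
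$$\sup_\tau\|[\mu(b),\mu(b')]\|_\tau\to0\qquad(L\to\infty).$$

Expand the majority function as $\mu(b)=\sum_{I\subset\{1,\dots,L\}}a_I\prod_{l\in I}\theta_l(b)$. Here $\sum_Ia_I^2=1$ and $a_{\{l\}}=L^{-1/2}\tau(|X(b)|)$. The second moment of $X(b)$ is $1$ and its fourth moment is at most $3$, so H\"older's inequality gives $a_{\{l\}}^2\ge1/(3L)$. For a product form $\sigma=\sigma_1\otimes\dots\otimes\sigma_L$, centredness gives
$$1-\sigma(\mu(b)\mu(b'))=\sum_Ia_I^2\Bigl(1-\prod_{l\in I}\sigma_l(bb')\Bigr)\ge\frac1{3L}\sum_l(1-\sigma_l(bb')).$$
So the $\mu(b_i)$ satisfy \eqref{sep} with $c/3$ in place of $c$. By the $\ep$-test there are symmetries $s_1,\dots,s_r\in\QQ$ satisfying \eqref{sep} with $c/3$, all of whose translates commute. For $1\le j\le N$, the projection $d_j=\prod_i\frac12(1+s_i\alpha^j(s_i))$ then has all traces at most $1-c/(6r)$.

The rest is Krieger's marker argument. Apply Lemma \ref{copies} again, now to the $s_i$. Let $g_1,\dots,g_n$ be the minimal projections of the algebra generated by the $\theta_l(s_i)$, $l\le L$. Put $z_t=g_t\prod_{j=1}^N(1-\alpha^j(g_t))$, and define
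$$w_0=0,\qquad w_t=w_{t-1}+z_t\prod_{|j|\le N}(1-\alpha^j(w_{t-1})).$$
The projection $w=w_n$ has commuting translates, $w\alpha^j(w)=0$ for $1\le j\le N$, and
$$\prod_{|j|\le N}(1-\alpha^j(w))\le1-\sum_tz_t\le\sum_{j=1}^N\prod_{l=1}^L\theta_l(d_j).$$
All traces of the right side are at most $N(1-c/(6r))^L$. Letting $L\to\infty$, the $\ep$-test gives such a $w$ for which the left side vanishes. In the spectrum of the algebra generated by its translates, every orbit visits $w$ with gaps between $N+1$ and $2N+1$. Splitting $w$ by first return time gives the castle.
\end{proof}

We recall the construction of \cite{HO}. Let $\gamma$ be an automorphism with a castle $(e_{i,j})$ of heights $k_i\ge m$. Let $u$ be a unitary in an invariant unital subalgebra commuting with the castle, and put $u_0=1$, $u_{j+1}=u\gamma(u_j)$. Suppose that this subalgebra contains unitary paths $z_i(t)$, $0\le t\le1$, from $1$ to $u_{k_i}$, with Lipschitz constant at most $\ell$. Comparison on each level shows that
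\begin{equation}\label{ho}
v=\sum_i\sum_{j=0}^{k_i-1}u_j\,\gamma^{j-k_i}(z_i(j/k_i))^*e_{i,j}\quad\text{satisfies}\quad\|v^*u\gamma(v)-1\|\le\ell/m .
\end{equation}

\begin{proposition}\label{stab}
Let $u\in F$ be unitary.
\begin{enumerate}
\item There is a unitary $v\in F$ with $v^*u\alpha(v)\in1+J$.
\item If $u\in1+J$ and $[u]=0$ in $K_1(J)$, then $u=v\alpha(v^*)$ for a unitary $v\in F$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{copies}, the castles of Lemma \ref{castle} can be made to commute with any separable subalgebra of $\QQ$. So \eqref{ho}, with $\ell=\pi$, and the $\ep$-test show that every unitary of $\QQ$ has the form $v\alpha(v^*)$. Unitaries of $\QQ$ are exponentials and lift to $F$. This proves (1). We prove (2) in three steps.

\emph{Step 1. For a separable invariant subalgebra $H\subset J$ and $m\ge1$, there is a homomorphism $\Phi:H\otimes M_{m+1}\to J$ with $\Phi(a\oplus0_m)=a$ which intertwines $\gamma=\alpha\otimes\Ad(1\oplus S_m)$ with $\alpha$.}

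Let $N=mL$. Take orthogonal projections $p_0,\dots,p_{N-1}$ of ranks $1,\dots,N$ in a unital matrix subalgebra of $\QQ$. By Lemma \ref{struct} there is a unitary $z\in\QQ$ with $z\alpha(p_j)z^*\le p_{j+1}$ for $j<N-1$. Write $z=v\alpha(v^*)$ and put $e=v^*p_0v$. Then $\alpha^j(e)\le v^*p_jv$, so the first $N$ translates of $e$ are orthogonal. Lift $e$ to a positive contraction $y\in F$.

There is an $\alpha$-fixed positive contraction $h\in J$ which commutes with $y$ and acts as a unit on $H$ and on all $\alpha^i(y)\alpha^j(y)$ with $0\le i\ne j<N$. To obtain it, average a quasicentral approximate unit of $J$ over long pieces of its orbit and use the $\ep$-test. The first $N$ translates of $(1-h)y$ are orthogonal to each other and to $H$. By (SI) there is $w$ with $w^*w=h$ and $(1-h)yw=w$. For $i\in\Z/m\Z$ put
$$t_i=L^{-1/2}\sum_{0\le j<N,\ j\equiv i}\alpha^j(w).$$
These contractions satisfy $t_i^*t_{i'}a=\delta_{ii'}a$ and $at_i=0$ for $a\in H$, and $\|\alpha(t_i)-t_{i+1}\|\le2L^{-1/2}$. By the $\ep$-test we may assume $\alpha(t_i)=t_{i+1}$. Add an index $\star$ with $t_\star=1$ and define $\Phi(a\otimes e_{ii'})=t_iat_{i'}^*$. This has the required properties. We extend $\Phi$ to the unitizations.

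\emph{Step 2. A unitary $z\in1+J$ with $[z]=0$ in $K_1(J)$ is joined to $1$ in $1+J$ by a unitary path of length at most $8$.}

By Step 1 a homotopy in a matrix algebra over $J$ can be moved into $1+J$. So there are unitaries $z=z_0,z_1,\dots,z_n=1$ in $1+H$, for some $H$ as above, with $\|z_i-z_{i+1}\|<1/2$. As in \cite{Phi}, $z\oplus1_{2n}$ is within $1/2$ of
$$(z_0\oplus z_0^*\oplus\dots\oplus z_{n-1}\oplus z_{n-1}^*\oplus1)(1\oplus z_1\oplus z_1^*\oplus\dots\oplus z_n\oplus z_n^*).$$
The usual rotation joins each factor to $1$ in $1+H\otimes M_{2n+1}$ by a path of length at most $\pi$. Now apply $\Phi$.

\emph{Step 3.} Let $u$ be as in (2). The products $u_m,u_{m+1}$ have trivial class in $K_1(J)$. Choose $H$ so that $1+H$ contains $u$ and the paths for these products given by Step 2. Apply \eqref{ho} to $u\otimes1_m$ and the diagonal tower in $M_m$. We obtain a unitary $v_1\in1+H\otimes M_{m+1}$, equal to $1$ in the first coordinate, with
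$$\|v_1^*(u\otimes1_{m+1})\gamma(v_1)-(u\oplus1_m)\|\le8/m .$$
Comparing eigenvalues shows that $1\oplus S_m$ is within $2\pi/m$ of a unitary conjugate $S'$ of $S_{m+1}$. Applying \eqref{ho} to $\alpha\otimes\Ad S'$ gives a unitary $v_2\in1+H\otimes M_{m+1}$ with
$$\|v_2^*(u\otimes1_{m+1})\gamma(v_2)-1\|\le(8+4\pi)/m .$$
Since $\Phi(u\oplus1_m)=u$, the unitary $v=\Phi(v_1^*v_2)$ satisfies $\|v^*u\alpha(v)-1\|\le30/m$. The $\ep$-test concludes the proof.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{af}}

We begin with the necessity of the conditions. Let $G^\omega$ be the algebraic ultrapower of the ordered module $G$, and $\iota:G\to G^\omega$ the diagonal map. A projection $p\in F$ defines a homomorphism $a\mapsto(p_la)$ from $\A$ into its ultrapower, and hence a positive homomorphism $[p]:G\to G^\omega$. Clearly $[\alpha(p)]=\alpha_*[p]\alpha_*^{-1}$.

\begin{lemma}\label{half}
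Suppose that for each $\ep>0$ there is a projection $p\in F^\alpha$ with $|\tau(p)-\frac12|\le\ep$ for all $\tau\in T(\QQ)$. Then $\alpha_*$ is tracially divisible.
\end{lemma}

\begin{proof}
By the $\ep$-test we may take $\tau(p)=\frac12$ for all $\tau$. If $(g_l)$ represents $[p](g)$, then $\lim_\omega\|\rho(g_l)-\frac12\rho(g)\|=0$. For $g=[q]$ with $q\le E$ this follows by evaluating limit traces, and such classes generate $G$. Now $[p]$ is $R$-linear. So if $f(\alpha_*)g=0$, then $f(\alpha_*)g_l=0$ for $\omega$-almost all $l$, and $\frac12\rho(g)\in L_f$. A closed subgroup of $V$ which is stable under halving is a linear subspace.
\end{proof}

\begin{lemma}\label{nec}
Let $\alpha$ have the Rohlin property. Then $\alpha$ is strongly outer. If there is $N\geq1$ such that for every $k$ the towers can be chosen with $\tau(e_{i,j+N})=\tau(e_{i,j})$ for all $\tau\in T(\QQ)$, then $\alpha_*$ is tracially divisible.
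\end{lemma}

\begin{proof}
Suppose that $\alpha^n$ is implemented by a unitary in $\pi_\tau(\A)''$, with $\tau\in T$ extremal. Bounded central sequences commute asymptotically with this unitary in the strong topology. Hence $\|\alpha^n(y)-y\|_\sigma=0$ for $y\in F$, where $\sigma(y)=\lim_\omega\tau(y_lE)$. If $n\ne0$, towers of heights greater than $|n|$ would have $\sigma(e_{i,j})=0$ for all $i,j$, which is absurd.

For the second assertion, take $m$ towers of heights at least $k$, and form $m+1$ commuting copies of this partition by Lemma \ref{copies}. Their common refinement is indexed by tuples $((i_0,j_0),\dots,(i_m,j_m))$, and $\alpha$ adds $1$ to every $j_s$. For each $(i_0,\dots,i_m)$ choose $s\ne t$ with $i_s=i_t$. Let $p$ be the sum of the projections for which the residue of $j_s-j_t$ modulo $k_{i_s}$ lies in $[0,k_{i_s}/2)$. Then $\alpha(p)=p$.

Under a product form, the conditional distribution of $j_s$, given all the other indices, is invariant under translation by $d=\gcd(N,k_{i_s})$. So any $d$ consecutive residues have mass $d/k_{i_s}$. It follows that $|\tau(p)-\frac12|\le N/k$ for all $\tau\in T(\QQ)$, and Lemma \ref{half} applies.
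\end{proof}

\begin{lemma}\label{fix}
If $\beta=\alpha^N$ maps each extremal trace of $\A$ to a multiple of itself, then $\beta$ fixes every $\sigma\in T(\QQ)$.
\end{lemma}

\begin{proof}
We may assume that $\sigma$ is the limit trace given by $q$ and $(\tau_l)$. Write $\tau_l\beta=\lambda_l\tau_l$ and $\lambda=\lim_\omega\lambda_l\in(0,\infty)$. For a positive contraction $y\in F$ put $\tau^y(a)=\lim_\omega\tau_l(y_la)$, $a\in\A_0$. This is zero or a trace dominated by $\tau^1$, and $\tau^{\beta(y)}\beta=\lambda\tau^y$. In particular $\tau^1\beta=\lambda\tau^1$. By uniqueness of the Choquet decomposition, the representing measure of $\tau^1$ is carried by the extremal traces with scale $\lambda$. The same then holds for $\tau^y$, so $\tau^y\beta=\lambda\tau^y$. Thus $\tau^{\beta(y)}=\tau^y$, and we evaluate at $q$.
\end{proof}

We turn to sufficiency. In \cite{BK} a real scalar is approximated by a polynomial in $\alpha_*$. We use instead module maps defined on finitely generated submodules.

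\begin{lemma}\label{alg}
Let $\alpha_*$ be tracially divisible, $t\in\R$, $S\subset G$ finite, $n\geq1$ and $\ep>0$. There is an $R$-linear map $\varphi:RS\to nG$ which vanishes on elements of finite order and satisfies $\|\rho\varphi(g)-t\rho(g)\|<\ep$ for $g\in S$.
\end{lemma}

\begin{proof}
Over the principal ideal domain $\Q[x,x^{-1}]$, the module $\Q\otimes RS$ is a direct sum of cyclic modules, with generators $g_1,\dots,g_s$. The annihilator of $g_i$ is generated by some $f_i\in\Z[x]$ which is primitive or zero. By Gauss's lemma $Rg_i\cong R/(f_i)$. After dividing the $g_i$ by a suitable integer, we may assume that the image of $RS$ lies in $n\bigoplus_iRg_i$.

Extend $\rho$ to $\Q\otimes G$. A positive integer multiple of $g_i$ is the image of an element of $\ker f_i(\alpha_*)$. By hypothesis, therefore, $t\rho(g_i)\in L_{f_i}$. Choose $h_i\in\ker f_i(\alpha_*)$ with $\rho(h_i)$ close to $t\rho(g_i)$. Then $g_i\mapsto h_i$ defines an $R$-linear map on $\bigoplus_iRg_i$. If the approximations are close enough, its composition with $RS\to\bigoplus_iRg_i$ is the required $\varphi$.
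\end{proof}

For any C*-algebra $B$ write $B_\infty=\ell^\infty(B)/c_0(B)$, and let $\underline K$ denote total $K$-theory with its Bockstein operations. We need the following case of the classification of approximate embeddings \cite[Theorem 1.1]{CGSTW}.

\begin{quote}
Let $C=\A_E\otimes D$, with $D$ finite dimensional. Let $\underline K(C)\to\underline K((\A_E)_\infty)$ be a morphism which preserves the class of the unit and is compatible with a continuous affine map from the tracial states of $(\A_E)_\infty$ to the faithful tracial states of $C$. Then it is induced by a unital full homomorphism. Two unital full homomorphisms $C\to(\A_E)_\infty$ which agree on $\underline K$ are unitarily equivalent.
\end{quote}

Here full means that each nonzero element is mapped to a full element. In both algebras $K_0$ has dense image in the affine functions on the tracial states. So the Hausdorffized algebraic $K_1$ of \cite{CGSTW} reduces to $K_1$, and the map on traces is determined by $K_0$.

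\begin{lemma}\label{exist}
Let $\alpha_*$ be tracially divisible and $D=M_k\oplus M_{k+1}$. There is a unital homomorphism $\psi:D\to F$ such that $\alpha\psi$ is unitarily equivalent to $\psi$, and the image of each minimal projection has a constant positive value on $T(\QQ)$.
\end{lemma}

\begin{proof}
Let $\widetilde\A$ be the hereditary subalgebra of $\A_\infty$ generated by $\A$. It is $\alpha$-invariant and has $(\A_E)_\infty$ as a full corner. By cancellation and comparison, $K_0(\widetilde\A)$ is the group of sequences $(g_l)$ in $G$ with $\rho(g_l)$ bounded, modulo finitely supported sequences.

Fix $t$ with $\frac1{k+1}<t<\frac1k$. Apply Lemma \ref{alg} with $S$ increasing to $G$, $n=l!$ and $\ep=1/l$. We get an $R$-linear map $\varphi:G\to K_0(\widetilde\A)$ which kills torsion and has range in $nK_0(\widetilde\A)$ for every $n$. These two properties say that $\varphi$, together with the zero maps on $K_1$ and on all the groups with finite coefficients, is a morphism $\kappa:\underline K(\A)\to\underline K(\widetilde\A)$. It commutes with $\alpha_*$. Let $\kappa_0$ be induced by the inclusion, and put
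$$\kappa_1=(k+1)\kappa-\kappa_0,\qquad\kappa_2=\kappa_0-k\kappa,\qquad t_1=(k+1)t-1,\qquad t_2=1-kt .$$
Then $k\kappa_1+(k+1)\kappa_2=\kappa_0$ and $t_1,t_2>0$. For $g>0$ and positive integers with $a/b<t<a'/b$ we have $ag\le b\varphi(g)\le a'g$. Hence $\tau(\kappa_i(g))=t_i\tau(g)$ for every tracial state $\tau$ of $(\A_E)_\infty$.

Thus the morphism $(\kappa_1,\kappa_2)$ on $\underline K(\A_E\otimes D)=\underline K(\A)^2$ is compatible with
$$\tau\mapsto\tau|_{\A_E}\otimes\bigl(kt_1\tr_k\oplus(k+1)t_2\tr_{k+1}\bigr),$$
where $\tr_k$ is the normalized trace. It is therefore induced by a unital full homomorphism $\Psi$. By uniqueness, applied to $\Psi|_{\A_E\otimes1}$, we may assume that $\Psi(a\otimes1)=a$.

Now $\Psi|_{1\otimes D}$ has values in $(\A_E)_\infty\cap\A_E'$. This is the algebra defined like $F$, but with ordinary limits. Call the resulting map into that algebra $\psi$. The formula $a\otimes d\mapsto a\psi(d)$ extends $\Psi$ to a full homomorphism $\A\otimes D\to\widetilde\A$. The homomorphism corresponding to $\alpha\psi$ is $\alpha\Psi(\alpha^{-1}\otimes\id)$. It is also full, and it has the same invariant because the $\kappa_i$ commute with $\alpha_*$. So the two restrictions to $\A_E\otimes D$ are unitarily equivalent. The unitary commutes with $\A_E$, on which both are the identity. Finally pass to the quotient $F$. The minimal projections have values $t_1,t_2$ at all limit traces, and hence on $T(\QQ)$.
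\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (1). Let $\psi$ be as in Lemma \ref{exist}, and let $z\in D$ be any unitary. There is a unitary $u\in F$ with
\begin{equation}\label{tw}
\Ad u\circ\alpha\circ\psi=\psi\circ\Ad z .
\end{equation}
This relation persists when $(\psi,u)$ is replaced by $(\Ad v^*\circ\psi,\,v^*u\alpha(v))$. By Proposition \ref{stab}(1) we may thus assume that $u\in1+J$.

Choose a positive contraction $h\in J$ acting as a unit on $u-1$. Let $e^{(i)}_{ab}$, $i=1,2$, be the images under $\psi$ of the matrix units of the two summands. By (SI) there are $w_i\in F$ with $w_i^*w_i=h$ and $e^{(i)}_{11}w_i=w_i$. The unitaries
$$u^{(i)}=1+\sum_ae^{(i)}_{a1}w_i(u-1)w_i^*e^{(i)}_{1a}$$
commute with $\psi(D)$. Their classes in $K_1(J)$ are $k[u]$ and $(k+1)[u]$, since invertible elements $1+bc$ and $1+cb$ have the same class. Replacing $u$ by $u^{(1)}u^{(2)*}u$, we keep \eqref{tw} and obtain $[u]=0$. By Proposition \ref{stab}(2) we can now arrange that $u=1$. The choice $z=S_k\oplus S_{k+1}$ gives (2), and $k=2$, $z=1$ gives (4).

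The implications (2)$\Rightarrow$(3)$\Rightarrow$(5) are clear, and (3)$\Rightarrow$(1) is Lemma \ref{nec} with $N=1$. Under (4), $L$ commuting copies of $M_2\oplus M_3$ generate a unital finite dimensional subalgebra of $F^\alpha$ with all summands of size at least $2^L$. So Lemma \ref{half} gives (1). Under the additional hypothesis, (5)$\Rightarrow$(1) follows from Lemmas \ref{nec} and \ref{fix}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{af}]
For given $k_1,\dots,k_m$, the solvability of \eqref{kroh} for all $S$ is equivalent to the existence of positive homomorphisms $\varphi_i:G\to G^\omega$, commuting with $\alpha_*^{k_i}$, such that $\sum_{i,j}\alpha_*^j\varphi_i\alpha_*^{-j}=\iota$. For one direction let $S$ increase to $G_+$. For the other, $RS$ is finitely presented over the Noetherian ring $\Z[x^{k_i},x^{-k_i}]$, so $\varphi_i|_{RS}$ is represented by a sequence of module maps. The sum in \eqref{kroh} is then $R$-linear and need only be checked on $S$.

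If \eqref{roh} holds, we take $\varphi_i=[e_{i,0}]$. Together with Lemma \ref{nec} this proves necessity.

For sufficiency write $\A=\overline{\bigcup_nA_n}$, with $A_n$ increasing and finite dimensional, with units $1_n$. The algebra $C_n=1_n\A1_n\cap A_n'$ is AF, and $K_0(C_n)=\Hom(K_0(A_n),G)$ as an ordered group. The class of its unit is the canonical map. Any finitely many elements of $F$ are represented in $C_{n(l)}$ for all sufficiently slowly growing $n(l)$. We draw two consequences.

First, unitaries of $C_n$ are limits of unitaries with finite spectrum. So any unitary $u\in F$ is $e^{ih}$ with $\|h\|\le\pi$. As $|h|\le\frac\pi2|u-1|$, we have $h\in J$ if $u\in1+J$. By Proposition \ref{stab}, \emph{every} unitary of $F$ therefore has the form $v\alpha(v^*)$.

Second, a finite family of positive homomorphisms $G\to G^\omega$ with sum $\iota$ comes from a partition of unity in $F$, which is unique up to unitary equivalence. Indeed, $K_0(A_n)$ is free on finitely many positive generators. So for fixed $n$ and $\omega$-almost all $l$, the family gives a decomposition of the unit of $K_0(C_n)$ into positive classes. This determines a partition of unity in $C_n$ up to unitary equivalence, and we let $n$ grow slowly with $l$.

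Now choose a partition $(e_{i,j})$ with $[e_{i,j}]=\alpha_*^j\varphi_i\alpha_*^{-j}$ for $j\in\Z/k_i\Z$. By uniqueness there is a unitary $u$ with $u\alpha(e_{i,j})u^*=e_{i,j+1}$. Write $u=v\alpha(v^*)$. The projections $v^*e_{i,j}v$ satisfy \eqref{roh}.
\end{proof}

\begin{remark}\label{weak}
For AF algebras the $K$-theoretic obstruction concerns only the closing up of the towers. Let $\frac1{k+1}<t<\frac1k$. Since finitely generated subgroups of $G$ are free, there is an additive $\varphi:G\to G^\omega$ with $\lim_\omega\rho(\varphi(g)_l)=t\rho(g)$. Put $N_k(\varphi)=\sum_{j=0}^{k-1}\alpha_*^j\varphi\alpha_*^{-j}$. Then $\varphi_1=N_{k+1}(\varphi)-\iota$ and $\varphi_2=\iota-N_k(\varphi)$ are positive, and $N_k(\varphi_1)+N_{k+1}(\varphi_2)=\iota$. For strongly outer $\alpha$, the last paragraph of the proof, with the top levels left unmatched, gives a castle of heights $k$ and $k+1$. So the counterexamples below do have the weak form of the Rohlin property, as anticipated in \cite[Section 2]{BK}, and the two forms are inequivalent.
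\end{remark}

\section{The set of scales}

\begin{lemma}\label{arith}
Let $r\in\R[x]$ be monic with $r(0)\ne0$. The image of $R$ is dense in $\R[x]/(r)$ if and only if the set of roots of $r$ contains no unit orbit.
\end{lemma}

\begin{proof}
The identity component of the closure of the image is a linear subspace invariant under $x$. It is thus an ideal $(r_0)/(r)$, with $r_0$ a monic divisor of $r$. The image of $R$ in $\R[x]/(r_0)$ is discrete and spans, so it is a lattice, on which $x$ acts as an automorphism. Its characteristic polynomial $r_0$ therefore lies in $\Z[x]$ and has constant term $\pm1$. If density fails then $r_0\neq1$, and its roots contain a unit orbit.

Conversely, if the minimal polynomial $p$ of a unit divides $r$, then $R/(p)=\Z[x]/(p)$ is a lattice in the quotient $\R[x]/(p)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{suff}]
We check tracial divisibility. Note that $L_0=V$.

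(1) Let $0\ne f\in R$; we may assume that $f\in\Z[x]$ and $f(0)\ne0$. Write $f=rr'$ in $\R[x]$, where $r$ is monic and contains, with multiplicity, exactly those roots of $f$ which are eigenvalues of $\alpha$. As $r'(\alpha)$ is injective, $r(\alpha)$ vanishes on $W=\ker f(\alpha)\subset V$. So the finite dimensional algebra $\R[x]/(r)$ acts continuously on $W$. By Lemma \ref{arith}, the closed $R$-submodule $L_f\subset W$ is stable under this whole algebra, and in particular under $\R$.

(2) Every trace satisfies $\tau(\alpha_*^{nj}g)<\tau(g)$ for $j\ge1$. So no nonzero power of $\alpha$ fixes a trace. For the order unit norm defined by $\rho(g)$, the operator $\alpha^n$ has norm less than $1$. Thus $|\lambda|^n<1$ for every eigenvalue $\lambda$. The product of a unit orbit is $\pm1$, so (1) applies.

(3) We have $f(\alpha)=0$ on $V$, and we may take $f$ primitive. Given $h\in\Z[x]$, write $f=f_1f_2$ in $\Z[x]$ with $f_1=\gcd(f,h)$. Since $f_1,f_2$ are coprime over $\Q$, we have $\ker h(\alpha)=\ker f_1(\alpha)=f_2(\alpha)V$. But $f_2(\alpha_*)$ maps $\ker f(\alpha_*)$ into $\ker h(\alpha_*)$. Hence $L_h=\ker h(\alpha)$, which is a subspace.
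\end{proof}

The examples are all constructed as follows. Let $X$ be compact and metrizable, and let $x$ act on $V=C(X,\R)$ as an order automorphism. Let $G$ be a countable $R$-module without $\Z$-torsion, and $\rho:G\to V$ an $R$-linear map with dense range. Declare $g>0$ when $\rho(g)$ is strictly positive. Then $G$ is the dimension group of a simple stable AF algebra, whose extremal traces are the multiples of the point evaluations, and $x$ is induced by an automorphism $\alpha$; see \cite{Eff}. We write $R^{(\infty)}$ for a free module with basis $b_1,b_2,\dots$, and always choose $(\rho(b_n))$ dense in $V$.

\begin{proof}[Proof of Corollary \ref{sharp}]
Assume (2), and let $\alpha^N$ be the power defining the scales. As $1\notin\Lambda$, $\alpha$ is strongly outer. Evaluating an eigenfunction at an extremal trace where it does not vanish shows that $\lambda^N\in\Lambda$ for each eigenvalue $\lambda$. The $N$-th powers of a unit orbit form a unit orbit. So Corollary \ref{suff}(1) gives (1).

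Conversely, let $\Lambda_0\subset\Lambda$ be a unit orbit with minimal polynomial $p$. Let $X$ be the disjoint union of $\Lambda_0$ and $\Lambda$, and let $x$ act as multiplication by the coordinate function. Put $G=R/(p)\oplus R^{(\infty)}$. On $R/(p)$ define $\rho$ by evaluation on the first component $\Lambda_0$ of $X$, extended by zero. The resulting $\alpha$ scales every extremal trace and has set of scales $\Lambda$. Since $\ker p(\alpha_*)=R/(p)$, the group $L_p$ is a nonzero lattice in $C(\Lambda_0)$. By Theorem \ref{main}, $\alpha$ does not have the Rohlin property.

If $\Lambda$ is finite, so is $X$. The assertion about density is Lemma \ref{arith} for $r=\prod_{\lambda\in\Lambda}(x-\lambda)$.
\end{proof}

\begin{example}\label{two}
Let $p=x^2-4x+1$ and $X=\Lambda=\{2\pm\sqrt3\}$, the set considered in \cite[Example 2.9]{BK}. For $n=1,2$ put
$$G_n=R/(p)\oplus R/(p^n)\cong\Z^{2+2n},\qquad\rho(f,g)(\lambda)=f(\lambda)+\sqrt2\,g(\lambda).$$
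If $\Gamma\subset\R^2$ is the lattice $\rho(R/(p)\oplus0)$, then both groups have the same dense image $\Gamma+\sqrt2\,\Gamma$. For $G_1$ we have $L_p=V$, so $\alpha$ has the Rohlin property by Corollary \ref{suff}(3), although \cite{BK} does not apply. For $G_2$ we have $\ker p(\alpha_*)=R/(p)\oplus pR/(p^2)$, so $L_p=\Gamma$. Thus the Rohlin property fails for a trace scaling automorphism of a simple stable AF algebra with $K_0\cong\Z^6$ and two extremal rays of traces.
\end{example}

\begin{example}\label{odo}
The additional hypothesis in Theorem \ref{main} is needed for (5)$\Rightarrow$(1). Let $Y$ be the group of $2$-adic integers, and let $x$ act on $V=C(Y,\R)^2$ by translation by $1$. Put $G=C(Y,\Z)\oplus R^{(\infty)}$, with $\rho(f)=(f,0)$ on the first summand. No extremal trace is periodic, so $\alpha$ is strongly outer. Since $L_{x-1}=\Z(1,0)$, condition (1) fails.

Let $k=2^s$ and let $\chi$ be the characteristic function of $kY$. The operator
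$$\Phi(f_1,f_2)=\bigl(\chi f_1+\ep(k^{-1}-\chi)f_2,\ k^{-1}f_2\bigr)$$
commutes with $x^k$, and $\sum_{j=0}^{k-1}x^j\Phi x^{-j}=\id$. Given a finite $S\subset G_+\setminus\{0\}$, choose $\ep>0$ so small that $\Phi\rho(g)$ is strictly positive for $g\in S$.

We define $\varphi:G\to G$ commuting with $x^k$. On $C(Y,\Z)$ put $\varphi(f)=\chi f$. For $0<j<k$ choose $\varphi(x^{-j}b_n)$ with image under $\rho$ close to $\Phi\rho(x^{-j}b_n)$, and put
$$\varphi(b_n)=b_n-\sum_{j=1}^{k-1}x^j\varphi(x^{-j}b_n).$$
Then $\sum_{j=0}^{k-1}x^j\varphi x^{-j}=\id$. If the approximations are close enough, $\rho\varphi$ is close to $\Phi\rho$ on $S$, and so $\varphi(S)\subset G_+$. By Theorem \ref{af} and its proof, $\alpha$ has the Rohlin property, even with a single tower of each height $2^s$.
\end{example}

\end{document}
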